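\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Rd}{\mathsf{R}}
\newcommand{\Wr}{\mathsf{W}}
\newcommand{\tog}{\mathord{!}}

\title{The Domain-Size Threshold for Exponential Local Search\\ in Bounded-Occurrence MAX-CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $(2,2,r)$-MCA (Maximum Constraint Assignment), variables with $r$ possible values are linked by valued constraints of arity at most two, and no variable lies in more than two constraints. Local search changes one variable at a time and must increase the total weight in each step. The problem has the all-exp property if, on infinitely many instances, there is an initial assignment from which every run of local search is exponentially long. This was known to hold for $r\ge5$ and to fail for $r=2$.

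Our main result is that $(2,2,r)$-MCA has the all-exp property if and only if $r\ge4$. For $r=4$ we construct instances on which local search has only one possible run, and this run has exponential length.

For $r=3$ we prove that a local optimum can be reached from every assignment by $O(n^3)$ improving flips, where $n$ is the number of variables, whatever the weights are. These were the last two parameter triples for which the all-exp property of $(p,q,r)$-MCA was undecided.
\end{abstract}

\section{Introduction}

Local search moves from a solution to a better neighboring solution until it arrives at a local optimum. Often several neighbors are better, and the running time then depends on which one is chosen. A long run may be the result of poor choices, or it may be forced by the instance.

Two notions separate these situations~\cite{MDT2010}. Call a family of improving sequences \emph{exponentially long} if their lengths are at least $2^{|I|^{\varepsilon}}$, where $|I|$ is the size of the instance and $\varepsilon>0$ is fixed. A local search problem has the \emph{is-exp property} if infinitely many instances have an initial solution from which some improving sequence to a local optimum is exponentially long. It has the \emph{all-exp property} if the same holds with ``every'' in place of ``some''.

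In this paper, we determine where the all-exp property begins for $(2,2,r)$-MCA (Maximum Constraint Assignment). Here each variable has $r$ values and lies in at most two constraints, and each constraint is a table of weights on at most two variables. A step in the \emph{flip neighborhood} changes the value of one variable. Heimann, Hoang, and Hougardy~\cite{HHHa} proved the all-exp property for $r\ge5$. For $r=2$, all improving sequences have at most quadratic length~\cite{KCJ2020,HHHa}. The cases $r=3$ and $r=4$ are stated as open in~\cite{HHHa,HHHb}. We settle both.

\begin{theorem}\label{thm:main}
$(2,2,r)$-MCA with the flip neighborhood has the all-exp property if and only if $r\ge4$.
\end{theorem}

All-exp results are often derived from PLS-completeness under tight reductions~\cite{JPY1988,SY1991}. This cannot be expected to work here: the constraint graphs are unions of paths and cycles, so dynamic programming finds a global optimum in polynomial time~\cite{DM2013}. We prove both directions of Theorem~\ref{thm:main} by analyzing improving sequences directly.

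\subsection{Previous work}

In $(p,q,r)$-MCA, constraints have arity at most $p$ and each variable lies in at most $q$ of them. Dumrauf and Monien~\cite{DM2013} obtained the all-exp property for the triples $(3,2,3)$, $(2,3,6)$, and $(6,2,2)$. The result for $(2,2,5)$ in~\cite{HHHa} uses a path on which each level makes the levels below it run twice. In a second paper, Heimann, Hoang, and Hougardy~\cite{HHHb} proved the all-exp property for $(3,2,2)$ and $(2,3,2)$. As they note, the property passes to larger parameters and fails if a parameter equals $1$, so that only $(2,2,3)$ and $(2,2,4)$ remained.

Kaznatcheev, Cohen, and Jeavons~\cite{KCJ2020} showed that $(2,2,3)$-MCA has the is-exp property. Kaznatcheev and van Marle~\cite{KM2024} found exponentially long improving sequences even on paths whose domain sizes alternate between two and three. For Boolean variables, Kaznatcheev and Volgering~\cite{KV2026} proved the all-exp property for constraint graphs of pathwidth three, while Cohen et al.~\cite{CJKMV2026} showed that a local optimum can always be reached in a linear number of steps if the treedepth is at most three.

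\subsection{Our contributions}

In Section~\ref{sec:224} we construct, for every $n\ge1$, an instance of $(2,2,4)$-MCA with $5n+1$ variables and an initial assignment whose only maximal improving sequence has length $(2^{n+1}-1)(5n+1)-1$. The constraint graph is a cycle. A single token travels around it and decrements a binary counter once every two laps.

In Section~\ref{sec:223} we prove that three values do not suffice.

\begin{theorem}\label{thm:223}
For every $(2,2,3)$-MCA instance on $n$ variables and every initial assignment, some sequence of $O(n^3)$ improving flips ends in a local optimum. The implied constant does not depend on the weights.
\end{theorem}

Thus $(2,2,3)$-MCA has the is-exp property but not the all-exp property. The proof rests on the fact that any two two-element subsets of a three-element set intersect. Together with the results of~\cite{HHHb} quoted above, Theorem~\ref{thm:main} gives a complete classification.

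\begin{corollary}
$(p,q,r)$-MCA with the flip neighborhood has the all-exp property if and only if $p,q,r\ge2$ and $(p,q,r)\notin\{(2,2,2),(2,2,3)\}$.
\end{corollary}

Our instances for $r=4$ are cycles, whereas those of~\cite{HHHa} for $r=5$ are paths. We do not know whether four values suffice on paths, or whether the exponent in Theorem~\ref{thm:223} can be lowered.

\section{Preliminaries}

An instance of $(2,2,r)$-MCA consists of variables with $r$ values each and of constraints on one or two variables, such that each variable lies in at most two constraints. A constraint gives an integer weight to each combination of values of its variables. The objective $F$ is the sum of these weights and is to be maximized. In the \emph{constraint graph}, two variables are neighbors if they share a constraint.

A \emph{flip} gives one variable a new value. Its \emph{gain} is the resulting change of $F$, and it is \emph{improving} if the gain is positive. An \emph{ascent} is a sequence of improving flips; it may be empty and need not be maximal. A variable is \emph{stable} if it has no improving flip, and a \emph{local optimum} is an assignment in which all variables are stable. The \emph{best response} of a variable is the value that maximizes $F$ given its neighbors, where ties are broken by a fixed order of its domain. We write $[P]$ for the number that is $1$ if the statement $P$ holds and $0$ otherwise.

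\section{The all-exp property for (2,2,4)-MCA}
\label{sec:224}

In this section, we prove the ``if'' part of Theorem~\ref{thm:main}. Our weights are nonnegative. As in~\cite{HHHa}, we can therefore enlarge the domains by values all of whose table entries are $0$, and no flip to such a value is improving. So we only need to treat $r=4$.

\begin{theorem}\label{thm:224}
$(2,2,4)$-MCA with the flip neighborhood has the all-exp property.
\end{theorem}

The construction keeps a token alive by treating one link of a cycle differently from the others, an idea familiar from Dijkstra's token rings~\cite{Dij1974}. From~\cite{HHHa} we borrow the use of large weights to exclude unwanted pairs of values, with all intended flips having gain one.

\begin{proof}
Let $n\ge1$ and $N:=5n+1$. The variables, in cyclic order, are
\[
 d_0,\quad s_1,a_1,b_1,c_1,d_1,\quad\dots,\quad s_n,a_n,b_n,c_n,d_n .
\]
We also denote them by $v_0,\dots,v_{N-1}$, with indices modulo $N$. For each $j\in\{0,\dots,N-1\}$ there is one constraint $C_j$ on $(v_j,v_{j+1})$. We call $C_{N-1}$ the \emph{closing constraint}.

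A value consists of a \emph{phase}, which is $\Rd$ (read) or $\Wr$ (write), and a \emph{label}. The domains are
\[
\begin{array}{ll}
 \{(\Rd,*),(\Wr,0),(\Wr,1),(\Wr,\tog)\} & \text{for } s_1,\dots,s_n,\\[2pt]
 \{(\Rd,0),(\Rd,1),(\Wr,0),(\Wr,1)\} & \text{for all other variables.}
\end{array}
\]
The variables $a_i,b_i$ store the $i$-th bit of the counter. The label $\tog$ of $s_i$ permits this bit to change, and $c_i,d_i$ pass a borrow to the next bit.

The closing constraint \emph{holds a token} if its two variables have the same phase. Any other constraint holds a token if its two variables have different phases. The phase changes an even number of times around the cycle, so the number of tokens is always odd.

Let $e_i:=2^iN$ and $M:=10e_n$. Table~\ref{tab} specifies which pairs of values are \emph{allowed} in $C_0,\dots,C_{N-2}$, and it assigns a \emph{credit} to the pairs with phases $\Wr\Rd$. All other pairs have credit $0$. The closing constraint has no credits, and a pair is allowed in it if and only if
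\[
 d_n\ne(\Wr,1)\qquad\text{and}\qquad d_0\in\{(\Rd,0),(\Wr,1)\}.
\]

\begin{table}[t]
\centering
\caption{Conditions for a pair to be allowed, for $i=1,\dots,n$. The columns give the phases of the first and the second variable, and $x$ and $y$ are their labels.}
\label{tab}
\medskip
$
\begin{array}{c|cccc|c}
\text{constraint}&\Rd\Rd&\Rd\Wr&\Wr\Wr&\Wr\Rd&\text{credit for }\Wr\Rd\\ \hline
(d_{i-1},s_i)&\text{any}&\text{any}&x=1\Leftrightarrow y=\tog&\text{any}&e_i\,x\\
(s_i,a_i)&\text{any}&\text{any}&x\in\{y,\tog\}&x\in\{y,\tog\}&e_i\,[x=\tog]\\
(a_i,b_i)&x=y&x=y&x=y&\text{any}&2e_i\,[x>y]\\
(b_i,c_i)&x=y&\text{any}&x\ge y&\text{any}&2e_i\,[x>y]\\
(c_i,d_i)&x=y&\text{any}&x=y&x+y\le1&2e_i\,x
\end{array}
$
\end{table}

The weight of a pair in $C_j$ is
\[
\begin{cases}
 0&\text{if the pair is not allowed,}\\
 2M&\text{if it is allowed and $C_j$ holds no token,}\\
 M+j+\text{credit}&\text{if it is allowed and $C_j$ holds a token,}
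\end{cases}
\]
with two corrections that apply to allowed pairs only. In the constraint on $(a_i,b_i)$ we subtract $e_i$ if $a_i$ has label $1$. In the closing constraint we subtract $N$ if $d_0$ has phase $\Wr$.

Call an assignment \emph{valid} if all its pairs are allowed and it has exactly one token.

\begin{claim}\label{cl:valid}
An improving flip turns a valid assignment into a valid assignment.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:valid}]
Each weight is the sum of a main term $0$, $M$, or $2M$ and a remainder between $-e_n$ and $3e_n$. The main terms add up to $(2N-1)M$ for a valid assignment. For any other assignment they add up to at most $(2N-2)M$, because the number of tokens is odd. A flip affects two constraints, so it raises the sum of the remainders by at most $8e_n<M$.
\end{proof}

\paragraph{The flip sequence.}
We identify $m\in\{0,1\}^n$ with the number $\sum_i m_i2^{i-1}$. In the assignment $\mathbf A(m)$, all variables have phase $\Rd$, the variable $d_0$ has label $0$, and $a_i,b_i,c_i,d_i$ have label $m_i$. This assignment is valid, with the token on the closing constraint. Define
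\[
 p_1:=1,\qquad m_i':=(m_i+p_i)\bmod 2,\qquad p_{i+1}:=[m_i'>m_i].
\]
This is binary subtraction. If $m>0$, then $m'=m-1$ and $p_{n+1}=0$. If $m=0$, then $p_{n+1}=1$.

The \emph{write lap} starts at $\mathbf A(m)$ and flips $v_0,\dots,v_{N-1}$, in this order, to phase $\Wr$ with the labels
\[
\begin{array}{c|c|c|c}
 d_0&s_i&a_i,\ b_i&c_i,\ d_i\\ \hline
 1&\tog\text{ if }p_i=1,\quad m_i\text{ if }p_i=0&m_i'&p_{i+1}
\end{array}
\]
If $m>0$, it is followed by the \emph{read lap}, which flips $v_0,\dots,v_{N-1}$, in this order, to their values in $\mathbf A(m-1)$. If $m=0$, we stop just before the flip of $d_n$ in the write lap. Let $\pi$ be the sequence obtained in this way from the initial assignment $\mathbf A(2^n-1)$.

If the token is on $C_{j-1}$, we say that $v_j$ is \emph{ahead of} it and $v_{j-1}$ is \emph{behind} it. Each flip of $\pi$ changes the phase of the variable ahead of the token.

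\begin{claim}\label{cl:ahead}
All assignments along $\pi$ are valid, and every flip of $\pi$ has gain $1$. At none of these assignments is there another improving flip that changes the phase of the variable ahead of the token.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:ahead}]
By Claim~\ref{cl:valid}, we only consider new values that are allowed in both constraints of the variable.

The variable $d_0$ has one such value in each phase. Its flip to $(\Wr,1)$ has gain $-(N-1)+e_1-N=1$, and its flip to $(\Rd,0)$ has gain $-(N-1)+N=1$.

For $j\ge1$, moving the token from $C_{j-1}$ to $C_j$ has gain $1$ plus the change in the credit and in the corrections. In a read lap, $s_i$ must take the label $*$, the variable $a_i$ must take the label of $b_i$, which equals its own, and each of $b_i,c_i,d_i$ must copy its predecessor. These labels are allowed. No credit occurs and no correction changes, so the gain is $1$.

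In a write lap, Table~\ref{tab} gives the following.
\begin{itemize}
\item The only allowed label of $s_i$ is $\tog$ if $p_i=1$, and $m_i$ if $p_i=0$. The credit stays $e_ip_i$.
\item If $p_i=0$, the only allowed label of $a_i$ is $m_i$, and the gain is $1$. If $p_i=1$, both labels $\ell$ are allowed, and the gain is
\[
 1-e_i+2e_i[\ell>m_i]-e_i(\ell-m_i).
\]
This equals $1$ for $\ell=1-m_i$ and $1-e_i<0$ for $\ell=m_i$.
\item The only allowed label of $b_i$ is $m_i'$. The credit stays $2e_ip_{i+1}$.
\item A label $\ell$ of $c_i$ is allowed if and only if $\ell\le m_i'$ and $\ell\le1-m_i$, that is, $\ell\le p_{i+1}$. The gain $1+2e_i(\ell-p_{i+1})$ equals $1$ for $\ell=p_{i+1}$ and is negative otherwise.
\item The variable $d_i$ must take the label $p_{i+1}$. For $i<n$ this is allowed, and the credit is unchanged since $e_{i+1}=2e_i$. For $i=n$ and $p_{n+1}=0$ it is allowed and no credit occurs. For $i=n$ and $p_{n+1}=1$ no label is allowed, and this is where $\pi$ ends.\qedhere
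\end{itemize}
\end{proof}

\paragraph{Uniqueness of the improving sequence.}
We show by induction along $\pi$ that no other flip is ever improving.

First consider the variable behind the token. In the initial assignment this is $d_n$, whose only other allowed value is $(\Wr,0)$, with gain $-1$. In every later assignment, this variable has just made its only improving flip, so it is now stable.

If a variable that is neither ahead of nor behind the token changes its phase, two new tokens appear. By Claims~\ref{cl:valid} and~\ref{cl:ahead}, it remains to consider flips that preserve validity and change only the label of a variable that is not behind the token. Such a flip has gain $0$ unless it changes a correction or the credit. It cannot change a correction, because the label of $a_i$ must equal that of $b_i$ unless $a_i$ is behind the token. The credit depends on the variable ahead of the token only if this variable is $b_i$ or $c_i$ and has phase $\Rd$. In that case its label must equal that of its successor, which also has phase $\Rd$. Hence none of these flips is improving.

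\paragraph{Length of the sequence.}
We have shown that $\pi$ is the only maximal ascent from $\mathbf A(2^n-1)$. Its length is
\[
 (2^n-1)\cdot2N+(N-1)=(2^{n+1}-1)(5n+1)-1 .
\]
The instance has $O(n)$ weights of $O(n)$ bits each, so this length is exponential in its size.
\end{proof}

\section{(2,2,3)-MCA admits flip sequences of at most cubic length}
\label{sec:223}

In this section, we prove Theorem~\ref{thm:223}. Together with the known bound for $r=2$, it gives the ``only if'' part of Theorem~\ref{thm:main}.

The components of the constraint graph can be treated separately, so we may assume that the graph is a path or a cycle, with one constraint for each edge. On paths we also admit unary constraints. To \emph{freeze} some variables means to keep their values fixed and to regard their constraints as unary constraints on their neighbors.

We first treat paths. We then show that a disturbance that is forced to cross a whole path essentially determines the objective value it leaves behind. Finally, we use this to bound how often a disturbance can travel around a cycle.

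All three parts use the following observation, which is related to the notion of one flip encouraging another in~\cite{KCJ2020}.

\begin{observation}\label{obs}
Let $R$ be the constraint between two variables $w$ and $z$. Suppose that $z$ is stable when $w=v$, and that its flip from $t$ to $t'$ is improving when $w=v'$, all other values being the same. Then
\[
 R(v',t')-R(v,t')>R(v',t)-R(v,t).
\]
\end{observation}

Indeed, the difference of the two sides is the amount by which the gain of this flip has increased.

\subsection{Paths}

Consider a path $x_1,\dots,x_N$. For convenience we append a variable $x_{N+1}$ by a constraint that is identically zero, so that $x_{N+1}$ is always stable. An assignment is \emph{$j$-settled} if all variables after $x_j$ are stable.

\begin{lemma}\label{lem:single}
From every $1$-settled assignment, some ascent of length $O(N^2)$ leads to a local optimum.
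\end{lemma}

We follow the disturbance from left to right. The variables that it has passed are confined to at most three joint states. When the disturbance dies out, we repair them from right to left.

\paragraph{Fronts.}
At \emph{level} $j$ we write $w:=x_j$, $z:=x_{j+1}$, and $y:=x_{j+2}$, and we let $R$ be the constraint between $w$ and $z$. The \emph{prefix} consists of $x_1,\dots,x_{j-1}$. A \emph{front} is a family $(\sigma_k)$ of three assignments of the prefix, indexed by the values of $w$, of one of two kinds.
\begin{itemize}
\item In a \emph{fixed} front, the three assignments are equal.
\item In a \emph{rotating} front, the values of $w$ are identified with $\mathbb Z_3$. Whenever $w\ne k$, an ascent of at most $j-1$ flips in the prefix leads from $\sigma_k$ to $\sigma_{k+1}$.
\end{itemize}
In both cases, if $w=v$, then $O(j)$ improving flips take the prefix from any $\sigma_k$ to $\sigma_v$. We call this \emph{catching up}.

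The \emph{table} $E(k,v)$ of the front is the total weight of the constraints within $x_1,\dots,x_j$ when the prefix is $\sigma_k$ and $w=v$. We have $E(k,v)\le E(v,v)$, and for a rotating front
\begin{equation}\label{eq:rot}
 E(v-2,v)<E(v-1,v)<E(v,v).
\end{equation}
For a value $t$ of $z$, put
\[
 g_{k,v}(t):=E(k,v)+R(v,t)\qquad\text{and}\qquad g_v:=g_{v,v},
\]
so that $g_{k,v}\le g_v$. We write $\langle k,v,t\rangle$ for an assignment with prefix $\sigma_k$, $w=v$, and $z=t$.

\paragraph{Stalls and crossings.}
A \emph{stall} is a $j$-settled assignment $\langle v,v,t\rangle$ in which $w$ is stable. A \emph{crossing $a\to a'$ at $t$} is a $(j+1)$-settled assignment $\langle a,a',t\rangle$ with $g_{a,a'}(t)>g_a(t)$ in which $z$ is unstable, but would be stable if $w$ had the value $a$. We call $a$ the \emph{tail} of the crossing and write $t^+$ for the best response of $z$ in it. Note that $t^+\ne t$.

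Given a $j$-settled assignment whose prefix belongs to the front, \emph{the routine} repeats the following steps.
\begin{enumerate}
\item Catch up. If $w$ is stable, stop.
\item Flip $w$ to its best response. If $z$ is unstable, stop.
\end{enumerate}
Each flip of $w$ increases $g_v(t)$, where $v$ is the current value of $w$. So $w$ flips at most twice, and the routine makes $O(j)$ flips. It ends in a stall or in a crossing. We call a crossing obtained in this way \emph{fresh}. For a fixed front, $w$ flips at most once, so the tail of a fresh crossing is the initial value of $w$.

\paragraph{A majority digraph.}
For functions $f,g$ on the three values of $z$, say that $g$ \emph{beats} $f$ if $g(t)>f(t)$ for at least two values $t$. Two functions cannot beat each other. We define a digraph $\Gamma$ on the values of $w$. Let $v,v',k$ be distinct.
\begin{itemize}
\item There is a \emph{direct} arc $v\to v'$ if $g_{v,v'}$ beats $g_v$.
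\item Otherwise, there is an \emph{indirect} arc $v\to v'$ if $k\to v'$ is a direct arc and $g_{k,v'}$ beats $g_v$.
\end{itemize}
The arc is \emph{usable at} $t$ if $g_{v,v'}(t)>g_v(t)$ or $g_{k,v'}(t)>g_v(t)$, respectively. A \emph{sink} is a value without outgoing arcs. Note that $\Gamma$ depends only on $E$ and $R$.

\begin{claim}\label{cl:gamma}
The digraph $\Gamma$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It has no cycle of length two. Every crossing $a\to a'$ is a direct arc.
\item If the routine is started with $w$ at a sink, then it ends in a stall.
\item Suppose that the direct arcs do not form a directed triangle, and consider a crossing $a\to a'$ in which $a'$ is not a sink. Then the third value $h$ is a sink, and $a'\to h$ is an arc. If this arc is usable at $u$, then $O(j)$ improving flips of $x_1,\dots,x_j$ lead from $\langle a,a',u\rangle$ to $\langle h,h,u\rangle$.
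\end{enumerate}
\end{claim}

\begin{proof}
(a) For every arc $v\to v'$, the function $g_{v'}$ beats $g_v$. This excludes cycles of length two. For a crossing at $t$, the function $g_{a,a'}-g_a$ is positive at $t$, and by Observation~\ref{obs} it is even larger at $t^+$.

(b) Let the routine start with $w=v$ and $z=t$ and end in a crossing. We show that $v$ is not a sink. If $w$ flips once, this follows from (a). Suppose that it flips twice, from $v$ to $k$ to $v'$. Then $k\to v'$ is a direct arc and $g_{k,v'}(t)>g_v(t)$; in particular $v'\ne v$. Since $z$ was stable for $w=v$, Observation~\ref{obs} gives $g_{k,v'}(t^+)>g_v(t^+)$. Hence $v\to v'$ is an arc.

(c) A directed triangle containing an indirect arc $v\to v'$ would contain $v'\to k$, although $k\to v'$ is an arc. So $\Gamma$ is acyclic. Therefore the arc leaving $a'$ goes to $h$, and $h$ is a sink. If this arc is direct, we catch up and then flip $w$ to $h$. If it is indirect, we flip $w$ to $h$ at once, which is improving because $g_{a,h}(u)>g_{a'}(u)\ge g_{a,a'}(u)$. Finally, we catch up.
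\end{proof}

\paragraph{The next front.}
We use two ways to obtain a front at level $j+1$.

If $h$ is a sink, then for each $k$ the assignment $(\sigma_k,h)$ of $x_1,\dots,x_j$ defines a fixed front.

Suppose instead that the direct arcs form a directed triangle $v\to v+\varepsilon$, where $v\in\mathbb Z_3$ and $\varepsilon=\pm1$. If the current front is rotating, we use its identification with $\mathbb Z_3$. If it is fixed, we choose one with $\varepsilon=1$. Each arc is usable at two or more values of $z$. At no value $t$ are all three usable, since $g_v(t)$ increases along usable arcs. Hence exactly one arc is unusable at each $t$, and different $t$ give different arcs. We name each value of $z$ after the tail of its unusable arc. Then
\begin{equation}\label{eq:tri}
 v\to v+\varepsilon\text{ is usable at every }t\ne v,\qquad\text{and}\qquad g_t(t)=\max_v g_v(t).
\end{equation}
\begin{itemize}
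\item If $\varepsilon=1$, let $\sigma'_v:=(\sigma_v,v)$. While $z\ne v$, we can flip $w$ from $v$ to $v+1$ and then take the prefix from $\sigma_v$ to $\sigma_{v+1}$. This uses at most $j$ flips, so $(\sigma'_v)$ is a rotating front.
\item If $\varepsilon=-1$, choose any $k$ and let $\sigma'_v:=(\sigma_k,v)$. By~\eqref{eq:rot} we have $E(k,v-1)\ge E(v,v-1)$, and therefore $g_{k,v-1}-g_{k,v}\ge g_{v,v-1}-g_v$. So while $z\ne v$, one improving flip leads from $\sigma'_v$ to $\sigma'_{v-1}$. After negating the names of the values, $(\sigma'_v)$ is a rotating front.
\end{itemize}

At level $1$ we use the fixed front with empty prefix. All other fronts arise from it by these constructions.

\begin{claim}\label{cl:unwind}
From a stall at level $j$, an ascent of $O(j^2)$ flips in the prefix leads to a local optimum.
\end{claim}

\begin{proof}
A stall at level $1$ is a local optimum. So it suffices to get from a stall at level $j+1$ to a stall at level $j$ by $O(j)$ flips of $x_1,\dots,x_j$. A stall at level $j+1$ is $j$-settled. If its front is fixed, then $w$ is at a sink and we apply Claim~\ref{cl:gamma}(b). If its front is rotating, then $w=z=t$ for some $t$. We catch up at level $j$. Now $w$ is stable, because $g_{t,v}(t)\le g_v(t)\le g_t(t)$ for all $v$ by~\eqref{eq:tri}.
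\end{proof}

\paragraph{Late moves.}
Sometimes $w$ can reach a sink only after $z$ has flipped. Consider a crossing $a\to a'$ at $t$ and a sink $h$ with
\begin{equation}\label{eq:late}
 R(h,t^+)-R(a',t^+)>R(h,t)-R(a',t).
\end{equation}
Suppose that we reach the assignment $\langle h,h,t^+\rangle$ that agrees with the crossing on all variables after $z$. We call this a \emph{late move} to $h$, and we pass to the fixed front $(\sigma_h,h)$. If $y$ is stable, the assignment is $(j+1)$-settled, and we can run the routine at level $j+1$. If $y$ is unstable, the assignment is itself a crossing $t\to t^+$ at level $j+1$. Indeed, $y$ would be stable for $z=t$, and by~\eqref{eq:late} the value $t^+$ is better than $t$ for $w=h$, as it was for $w=a'$. We call such a crossing \emph{late}.

In Claim~\ref{cl:gamma}(c), if the arc $a'\to h$ is not usable at $t$, then it is usable at both other values. In particular it is usable at $t^+$, and~\eqref{eq:late} holds. So we can make a late move to $h$ by flipping $z$ first.

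\begin{proof}[Proof of Lemma~\ref{lem:single}]
Run the routine at level $1$. Suppose that we have a crossing $a\to a'$ at level $j$. If the direct arcs form a directed triangle, we catch up and pass to the rotating front, with $k=a'$ if $\varepsilon=-1$. Otherwise, by Claim~\ref{cl:gamma}(c), $w$ is at a sink or can be brought to one, if necessary by a late move, and we pass to the corresponding fixed front. Unless we already have a late crossing, we run the routine at level $j+1$.

Thus $O(j)$ flips lead to a stall or a crossing at level $j+1$. There is no crossing at level $N$, since $x_{N+1}$ is stable. So we reach a stall after $O(N^2)$ flips, and Claim~\ref{cl:unwind} applies.
\end{proof}

\begin{corollary}\label{cor:path}
On a path with $N$ variables, an ascent of length $O(N^3)$ leads from any assignment to a local optimum.
\end{corollary}

\begin{proof}
For $j=N,N-1,\dots,1$, freeze $x_1,\dots,x_{j-1}$ and apply Lemma~\ref{lem:single} to $x_j,\dots,x_N$.
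\end{proof}

\subsection{Comparing two assignments}

Let $N\ge5$ and $L\ge\kappa N^2$, where $\kappa$ is a sufficiently large absolute constant. A $1$-settled assignment \emph{conducts} if every ascent of length at most $L$ from it to a local optimum flips $x_{N-1}$ or $x_N$.

\begin{lemma}\label{lem:compare}
For every path instance there is a set $\Delta$ of at most $3^{11}$ numbers with the following property. From any two conducting assignments $A$ and $B$, ascents of length at most $L$ lead to assignments $A'$ and $B'$ with $F(B')-F(A')\in\Delta$.
\end{lemma}

\begin{proof}
We build fronts for $A$ and for $B$ level by level, using $O(j)$ flips at level $j$ and never flipping $x_{N-1}$ or $x_N$. By Claim~\ref{cl:unwind} and the choice of $\kappa$, we cannot reach a stall. So the routine always yields a crossing.

\paragraph{The invariant.}
At level $j$, the fronts for $A$ and $B$ are of the same kind and have the same table, and hence the same digraph $\Gamma$. An ascent of length $O(j^2)$ leads from $A$ to a crossing $a\to a'$ at $s$, and one leads from $B$ to a crossing $b\to b'$ at $t$. We write $s^+$ and $t^+$ for the best responses of $z$ in these two crossings; they may differ even if $s=t$. Moreover, the following holds, as does the same statement with $A$ and $B$ exchanged.
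\begin{itemize}
\item[$(*)$] If $a=b$ and $a'\ne b'$, then $s\ne t$. If in addition $s=t^+$, then one of the following is possible with $O(j^2)$ improving flips:
\begin{enumerate}[label=(\roman*)]
\item from $A$, we reach the assignment obtained from its crossing by setting $w=b'$;
\item from $B$, we reach the assignment obtained from its crossing by setting $w=a'$ and $z=t^+$, and we have $R(a',t^+)-R(b',t^+)>R(a',t)-R(b',t)$.
\end{enumerate}
\end{itemize}

Two fresh crossings satisfy $(*)$. To see this, let $a=b$ and $a'\neq b'$. Then $a'$ and $b'$ are the best responses of $w$ for the same row $E(a,\cdot)$ and for $z=s$ and $z=t$, respectively. So $s\ne t$. Now let $s=t^+$. If $b'$ is as good as $a'$ for $z=s$, then the last flip for $A$ can go to $b'$ instead, which gives (i). Otherwise, for $B$, we flip $z$ to $t^+$ and then $w$ to $a'$. This gives (ii), since $b'$ is at least as good as $a'$ for $z=t$.

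In particular, the routine establishes the invariant at level $1$. Assume that it holds at a level $j\le N-4$. We establish it at level $j+1$ or $j+2$. At the new level we always run the routine, unless we already have a late crossing. Condition $(*)$ needs no further proof if the two new crossings are both fresh or have different tails.

\paragraph{Case 1: the direct arcs form a directed triangle.}
We pass to the rotating fronts. For $\varepsilon=1$, we catch up on both sides. For $\varepsilon=-1$, we choose $k\in\{a,a'\}\cap\{b,b'\}$; on each side the prefix either is $\sigma_k$ already or becomes $\sigma_k$ by catching up. The new tables agree, and both new crossings are fresh.

\medskip
If Case~1 does not apply, then Claim~\ref{cl:gamma}(c) associates a sink with each crossing $a\to a'$: it is $a'$ if $a'$ is a sink, and the third value otherwise.

\paragraph{Case 2: both crossings have the same sink $h$.}
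On both sides we pass to the fixed front $(\sigma_h,h)$. We make a late move only if $w\ne h$ and the arc to $h$ is not usable at the current value of $z$. We may assume that one new crossing is late, say the one for $A$. Its tail is $s$, the values $a,a',h$ are distinct, and $a'\to h$ is usable exactly at the two values other than $s$.

We have $b\ne h$, since $h$ is a sink. So $b'=a$ would imply $b=a'$, contradicting Claim~\ref{cl:gamma}(a). Hence $b'\in\{h,a'\}$.

Let $b'=h$. The new crossing for $B$ has tail $t$. We have $t\ne s$: for $b=a$ this follows from $(*)$, and for $b=a'$ it holds because $a'\to h$ is then usable at $t$.

Let $b'=a'$, so that $b=a$. If $t\ne s$, then no late move is made for $B$, and its new tail is $t\ne s$. If $t=s$ and the new crossing for $B$ is fresh, then its tail is $t^+\ne s$.

There remains the situation that $t=s$ and both new crossings $s\to s^+$ and $s\to t^+$ are late. On both sides, $z$ flipped from $s$ to its best response while $w=a'$. We apply the argument for fresh crossings to these two flips of $z$, keeping $w=a'$. It shows that the two values of $y$ differ if $s^+\ne t^+$, and it gives (i) or (ii) at level $j+1$, except that $w$ has not yet moved. In both alternatives $z$ ends at $s^+$ or $t^+$. The arc $a'\to h$ is usable at these values, so Claim~\ref{cl:gamma}(c) then takes $x_1,\dots,x_j$ to $(\sigma_h,h)$. This proves $(*)$.

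\paragraph{Case 3: the two sinks differ.}
A tail is not a sink. So $a=b$, and the two sinks are $a'$ and $b'$. By $(*)$ we have $s\ne t$. The sets $\{s,s^+\}$ and $\{t,t^+\}$ intersect, so by symmetry we may assume that $s=t^+$ or $s^+=t^+$.

Let $s=t^+$. If (i) holds, then both sides reach $w=b'$ without flipping $z$. After catching up, we obtain two fresh crossings for the front $(\sigma_{b'},b')$. If (ii) holds, then after catching up it is a late move to $a'$ for $B$, and we use the front $(\sigma_{a'},a')$. The new crossing for $A$ is fresh with tail $s$. The one for $B$ is fresh or has tail $t\ne s$.

Now let $s^+=t^+=:u$, and put $\varphi:=g_{a,b'}-g_{a,a'}$. If $\varphi(s)>0$ or $\varphi(t)<0$, then one improving flip makes the two values of $w$ equal, and after catching up we obtain two fresh crossings. So assume that
\[
 \varphi(s)\le0\le\varphi(t).
\]
If $\varphi(u)>0$, we make a late move to $b'$ for $A$, and we catch up for $B$. The new crossing for $B$ is fresh with tail $t$, and the one for $A$ is fresh or has tail $s\ne t$. The case $\varphi(u)<0$ is symmetric.

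Finally, let $\varphi(u)=0$. Here we skip a level. At level $j+1$ we use the fixed front $(\sigma_a,a')$ for $A$ and the fixed front $(\sigma_a,b')$ for $B$, with digraphs $\Gamma_A$ and $\Gamma_B$. As the fronts are fixed, all arcs are direct. The routine yields the crossings $s\to u$ and $t\to u$. So $u\to s$ is not an arc of $\Gamma_A$, and $u\to t$ is not an arc of $\Gamma_B$. The inequality $\varphi(t)\ge\varphi(u)$ says that
\[
 R(b',t)-R(b',u)\ge R(a',t)-R(a',u).
\]
Hence, if $u\to t$ were an arc of $\Gamma_A$, it would also be an arc of $\Gamma_B$. So $u$ is a sink of $\Gamma_A$. In the same way, $\varphi(s)\le\varphi(u)$ shows that $u$ is a sink of $\Gamma_B$. We pass to the fixed fronts $(\sigma_a,a',u)$ and $(\sigma_a,b',u)$ at level $j+2$. Their tables agree because $\varphi(u)=0$, and the routine yields two fresh crossings.

\paragraph{Conclusion.}
We arrive at a level $j\in\{N-3,N-2\}$. Choose $k\in\{a,a'\}\cap\{b,b'\}$ and bring both prefixes to $\sigma_k$ as in Case~1. Let $A'$ and $B'$ be the resulting assignments. The tables agree, and a difference $E(k,v)-E(k,v')$ depends on the prefix only through $x_{j-1}$. So $F(B')-F(A')$ is determined by $j$ and by the values of $x_{N-4},\dots,x_N$ in $A'$ and $B'$. This leaves at most $2\cdot3^{10}$ possibilities.
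\end{proof}

\subsection{Cycles}

Now let the constraint graph be a cycle with $n\ge10$ variables; smaller instances have boundedly many assignments. Put $L:=\kappa n^2$. We look for an edge across which a disturbance cannot bounce back and forth for long.

\paragraph{Regular constraints.}
In Claim~\ref{cl:regular} and Lemma~\ref{lem:checkpoint}, we compute with slightly perturbed weights. We choose them so that, for every constraint $R$ and all $v\ne v'$, the function $R(v',\cdot)-R(v,\cdot)$ takes three distinct values. The same then holds with the two arguments exchanged. Improving flips and stability always refer to the original weights. We take the perturbation so small that every improving flip keeps a positive gain and every inequality given by Observation~\ref{obs} remains true.

A change $v\to v'$ of a variable orders the values of a neighbor according to $R(v',\cdot)-R(v,\cdot)$. We call them the \emph{top}, the \emph{middle}, and the \emph{bottom} of the change. By Observation~\ref{obs}, a neighbor that was stable before the change can afterwards only flip upwards in this order. In particular, it remains stable if it is at the top.

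A constraint is \emph{attracting} if the domains of its two variables can be identified so that every change $v\to v'$ of either variable has top $v'$ and bottom $v$. It is \emph{repelling} if they can be identified so that the top is always $v$ and the bottom is $v'$. In both cases the middle is the third value, and we call the constraint \emph{regular}. Identifying the common domain with $\mathbb Z_3$, we define the \emph{twist} of a regular constraint $R$ as
\[
 \Bigl|\sum_{v}R(v,v+1)-\sum_vR(v,v-1)\Bigr| .
\]

\begin{claim}\label{cl:regular}
Let two neighbors $x$ and $w$ change their values alternately, in such a way that at each change the other variable is not at the top. If there are more than $18$ changes, then their constraint $G$ is regular, and every change except possibly the first and the last goes to the unique value held by neither variable.
\end{claim}

\begin{proof}
There are $18$ combinations of the two values and the variable to change next. So the sequence contains a closed part.

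Suppose that in this part $x$ takes only two values $a,c$ and $w$ takes only two values $p,q$. We may assume that the pairs $(a,p),(c,p),(c,q),(a,q)$ occur in this cyclic order. Let $\delta:=G(c,\cdot)-G(a,\cdot)$. Then $p$ does not maximize $\delta$ and $q$ does not minimize it. With only three values, this forces $\delta(p)<\delta(q)$. The same argument for the changes of $w$ gives $G(c,q)-G(c,p)<G(a,q)-G(a,p)$, that is, $\delta(q)<\delta(p)$. This is a contradiction. So we may assume that $w$ takes all three values in the closed part.

Suppose that some value $T$ of $w$ is not the middle of any change of $x$. Then the two functions $G(\cdot,T)-G(\cdot,p)$ with $p\ne T$ order the values of $x$ in the same way, say as $0<1<2$. The variable $w$ can change to $T$ only while $x\ne2$. The next change of $x$ must go downwards, so it ends at $0$. But $0$ is the top of both changes of $w$ away from $T$, a contradiction.

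So each value of $w$ is the middle for exactly one of the three pairs of values of $x$. We name it after the value of $x$ outside this pair. Call a pair $\{v,v'\}$ attracting if the change $v\to v'$ of $x$ has top $v'$, and repelling otherwise. With $\eta:=G(\cdot,1)-G(\cdot,0)$, the pairs $\{0,2\}$, $\{2,1\}$, and $\{0,1\}$ are attracting if and only if
\[
 \eta(0)<\eta(2),\qquad \eta(2)<\eta(1),\qquad\text{and}\qquad\eta(0)<\eta(1),
\]
respectively. Two of the three pairs are of the same kind, and by renaming we may take these to be the first two. Then the third is of this kind as well. The same equivalences, for all namings of the values, give the required orders for the changes of $w$. So $G$ is regular.

If $G$ is attracting, no change in the sequence ends with $x=w$. If it is repelling, no change starts with $x=w$. This proves the last assertion.
\end{proof}

\paragraph{Calls and checkpoints.}
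Fix neighbors $x,w$ whose constraint $G$ is not regular, if there are any. Otherwise, fix $x,w$ so that the twist $H$ of $G$ is as large as possible.

A \emph{call} freezes $x$, or $w$, or both, at a moment when the remaining path, read in a specified direction, is $1$-settled. If the assignment of this path conducts, we have reached a \emph{checkpoint}. Otherwise, the call performs an ascent of length at most $L$ that makes the whole path stable without flipping its last two variables.

\begin{lemma}\label{lem:checkpoint}
From every assignment, an ascent of length $O(n^3)$ leads to a local optimum or to a checkpoint.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:path}, we can make all variables except $x$ stable. We then alternate between $x$-turns and $w$-turns. An \emph{$x$-turn} is a call with $w$ frozen, on the path starting at $x$. A \emph{$w$-turn} is a call with $x$ frozen, on the path starting at $w$. After each turn, only the frozen variable can be unstable. We assume that a large constant number of turns yields neither a local optimum nor a checkpoint, and derive a contradiction.

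From the second turn on, the frozen variable is stable before the turn and unstable after it, while its neighbor at the far end of the path does not flip. So the first variable of the path has changed its value, and the frozen variable is not at the top of this change. By Claim~\ref{cl:regular}, $G$ is regular. Hence all constraints are regular, with twist at most $H$.

Claim~\ref{cl:regular} also shows that, from the third turn on, $x$ and $w$ rotate. We can name the values so that each $w$-turn takes $w$ from some $a\in\mathbb Z_3$ to $a+1$ while $x=a-1$. Over six turns, the changes of $w$ alter $G$ by $\pm H$, and those of $x$ alter it by the opposite amount. By symmetry between $x$ and $w$, we may assume that
\begin{equation}\label{eq:loss}
 \sum_a\mu_a=-H,\qquad\text{where }\mu_a:=G(a-1,a+1)-G(a-1,a).
\end{equation}
Let $z$ be the other neighbor of $w$, let $R$ be their constraint, and identify their domains as in the definition of regularity. Put $\delta_a:=R(a+1,\cdot)-R(a,\cdot)$. Then $\delta_0+\delta_1+\delta_2=0$, the middle of $\delta_a$ is $a-1$, and
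\begin{equation}\label{eq:inner}
 H':=\sum_a\delta_a(a-1)=\sum_vR(v,v+1)-\sum_vR(v,v-1)\quad\text{satisfies}\quad|H'|\le H.
\end{equation}

From now on, we carry out each $w$-turn in three parts. We flip $w$ to its best response. We make a call with $x$ and $w$ frozen, on the path starting at $z$. Then we make the usual call with $x$ frozen. The argument above still applies, so the rotation continues.

At the start of each $w$-turn, $z$ is stable. We also note:
\begin{itemize}
\item[$(\dagger)$] If $R$ is repelling, and $z=w$ holds at the start of a $w$-turn or after its second part, then $z$ never flips again.
\end{itemize}
Indeed, $z$ is then stable for every value of $w$. So the $w$-turns flip neither $z$ nor any variable after it, and the $x$-turns flip neither $z$ nor its other neighbor.

\paragraph{Case 1: $G$ is repelling.}
Consider a $w$-turn that starts with $w=a$ and $z=t$. The variable $x$ has just changed from $a+1$ to $a-1$, so $w$ can only flip to the top $a+1$. Hence $\mu_a+\delta_a(t)>0$. Call $\delta_a(t)$ the \emph{yield} of the turn. By~\eqref{eq:loss}, the yields of any three consecutive $w$-turns add up to more than $H\ge0$. By~\eqref{eq:inner}, in one of these turns $t$ is the top of $\delta_a$. Call this $w$-turn the first one.

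If $R$ is repelling, then $t=a$. By $(\dagger)$, the variable $z$ stays at $t$, so three consecutive yields add up to $0$. This is a contradiction.

Let $R$ be attracting, so that $t=a+1$. A turn in which $z$ is at the top ends after the first flip of $w$. So the second $w$-turn also starts with $z=t$. Let the third start with $z=t'$. The first three yields add up to $\delta_{a+2}(t')-\delta_{a+2}(t)>0$. Since $t$ is the middle of $\delta_{a+2}$, the value $t'$ is its top, and the fourth $w$-turn also starts with $z=t'$. The second, third, and fourth yields add up to
\[
 \delta_{a+1}(t)+\delta_{a+2}(t')+\delta_a(t')=\delta_{a+1}(t)-\delta_{a+1}(t').
\]
This is at most $0$, because $t$ is the bottom of $\delta_{a+1}$. Again we have a contradiction.

\paragraph{Case 2: $G$ is attracting.}
Now a $w$-turn starting with $w=a$ and $z=t$ first flips $w$ to the top $a-1$. The turn must end with $w=a+1$. So its second part changes $z$ to some $t'\ne t$ and makes $w$ unstable. Thus $t$ is not the top of the change $a\to a-1$ of $w$, and $a-1$ is not the top of the change $t\to t'$ of $z$.

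Let $R$ be repelling. These two conditions give $t=a+1$. We have $t'\ne a-1$, since otherwise $z$ could not change in the next $w$-turn, by $(\dagger)$. So $t'=a$, and the improving flip of $w$ goes to $a+1$. Therefore
\[
 \mu_a+\bigl(G(a-1,a)-G(a-1,a-1)\bigr)-\delta_{a+1}(a)>0 .
\]
The term in parentheses belongs to the bottom of the change $a-1\to a$ of $w$ in $G$, while $\mu_{a-1}$ belongs to its middle. So this term is less than $\mu_{a-1}$. Summing over three consecutive $w$-turns gives $-2H-H'>0$, which contradicts~\eqref{eq:inner}.

Let $R$ be attracting. The two conditions give $\{t,t'\}=\{a,a+1\}$. The only improving flip of $w$ goes to $t'$, and after it both $w$ and $z$ are stable. Hence $t'=a+1$ and $t=a$. The two flips of $w$ have total gain
\[
 \mu_a+R(a-1,a)-R(a,a)+R(a+1,a+1)-R(a-1,a+1)>0 .
\]
Summing over three consecutive $w$-turns gives $-H+H'>0$, which again contradicts~\eqref{eq:inner}.
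\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:223}]
For paths, this is Corollary~\ref{cor:path}. On a cycle, we repeat the following \emph{round}, stopping as soon as we are at a local optimum. Go to a checkpoint by Lemma~\ref{lem:checkpoint}. Among all ascents of length at most $L$ from there, perform one with the largest total gain. Then perform one more improving flip. A round has $O(n^3)$ flips, so it suffices to bound the number of rounds by an absolute constant.

For a checkpoint $P$, let $I(P)$ be the interval from $F(P)$ to the largest objective value reachable from $P$ by at most $L$ improving flips. The intervals of successive checkpoints are disjoint and increasing.

The \emph{type} of a checkpoint consists of its frozen variables, their values, and the direction of its path. There are at most $24$ types. Let $P_1,\dots,P_K$ be the checkpoints of one type, in the order in which they occur. They are conducting assignments of the same path instance. For each $i\le K/2$, Lemma~\ref{lem:compare} gives $\alpha_i\in I(P_i)$ and $\beta_i\in I(P_{K+1-i})$ with $\beta_i-\alpha_i\in\Delta$. The $\alpha_i$ strictly increase and the $\beta_i$ strictly decrease, so these differences are distinct. Hence $K\le2|\Delta|+1$, and the number of rounds is bounded by an absolute constant.
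\end{proof}

\section*{Statement on usage of generative AI}
This paper, including its construction and proofs, was produced by an AI system. No step of the proofs relies on a computer calculation, and they have not been machine-checked.

\end{document}
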